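\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\title{The kernel method for quarter-plane walks\\ with large jumps in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which quarter-plane walks have a D-finite generating function, in a wide class of weighted models with large jumps in all four directions. The class is defined by mild conditions on the extreme jumps and by an explicit non-degeneracy condition on the kernel. In this class, the generating function is D-finite if and only if the model is a Hadamard model, that is, an interleaving of two one-dimensional walks.

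The criterion applies to arbitrary real weights and to models with a rational critical exponent, where the known test for non-D-finiteness says nothing. For instance, the walks of a chess knight, with all its eight moves, are not D-finite.

The proof follows the small and large roots of the kernel along two loops. Differential Galois theory then shows that D-finiteness forces a finite orbit, as the work of Bostan, Bousquet-M\'elou, and Melczer had suggested. A finite orbit forces a hidden mirror symmetry, and this symmetry forces the Hadamard form.
\end{abstract}

\section{Introduction}

A lattice path which stays on one side of a line of rational slope is a one-dimensional object in disguise. Whatever its jumps, the kernel method expresses its generating function through the small roots of one polynomial, and this function is algebraic~\cite{BaFl,BaWa}. Banderier and Wallner close their article~\cite{BaWa} by asking what happens in a cone bounded by two such lines, again for arbitrary jumps. If the two integer linear forms defining the cone are taken as coordinates, this becomes a question on walks in $\N^2$ with large jumps.

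For \emph{small} jumps, those in $\{-1,0,1\}^2$, the answer is known. The kernel defines an elliptic curve with two involutions~\cite{FIM}, and the generating function is D-finite exactly when they generate a finite group. This was conjectured and partly proved by Bousquet-M\'elou and Mishna~\cite{BMM}. The proof was completed in~\cite{BoKa,KuRa,BRS}, and extended to weighted models in~\cite{DER}. Galois theory of difference equations gives finer information~\cite{DHRS}.

For large jumps the curve has higher genus, and there are several unknown series on each axis; see~\cite{FaRa} for the resulting difficulties. Bousquet-M\'elou and Petkov\v{s}ek~\cite{BMP} showed that a knight restricted to the two moves $(2,-1)$ and $(-1,2)$ is not D-finite. Bostan, Bousquet-M\'elou, and Melczer~\cite{BBMM} replaced the group by an \emph{orbit}, solved the Hadamard models, and gave evidence that D-finiteness is tied to the finiteness of this orbit. Bonnet and Hardouin~\cite{BoHa} developed a Galois theory of the orbit, and proved the algebraicity of some models with small backward jumps.

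On the negative side, the general tool of this literature is the irrationality of the critical exponent~\cite{DeWa,BRS,BBMM}. It gives nothing for a model with a horizontal or vertical axis of symmetry, since the exponent is then equal to $3$.

We go beyond these works in three ways:
\begin{itemize}
\item[1.] For a class of models with large jumps in all four directions, we prove that D-finiteness implies the finiteness of the orbit.
\item[2.] We classify this class completely: its D-finite models are exactly the Hadamard ones.
\item[3.] We use neither asymptotics nor arithmetic, so that symmetric models and transcendental weights are covered.
\end{itemize}

Here are the objects that we consider.

\begin{definition}[Models and their generating function]
A \emph{model} is a Laurent polynomial $S(x,y)=\sum w_{i,j}x^iy^j$ with weights $w_{i,j}\geq0$. Its \emph{jumps} are the vectors $(i,j)$ with $w_{i,j}>0$, and $[-a,b]\times[-c,d]$ is the smallest rectangle containing them. Its \emph{rows} are the polynomials $[y^j]S$, and its \emph{columns} are the polynomials $S_i(y)=[x^i]S$. We put
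\[
Q(x,y;t)=\sum_{i,j,n\geq0}q_{i,j,n}\,x^iy^jt^n,
\]
where $q_{i,j,n}$ is the total weight of the walks of length $n$ from $(0,0)$ to $(i,j)$ staying in $\N^2$. This series is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients in each of its three variables.
\end{definition}

\begin{definition}[Orbit and Hadamard models~\cite{BBMM}]
The \emph{orbit} is the set of pairs, algebraic over $\C(x,y)$, which are reached from $(x,y)$ by changing one coordinate at a time without changing the value of $S$. The model is \emph{Hadamard} if
\[
S=U(x)+V(x)T(y)\qquad\text{or}\qquad S=U(y)+V(y)T(x).
\]
In other words, its non-central rows are proportional, or its non-central columns are.
\end{definition}

\textbf{Plan of the article.}
\begin{itemize}
\item Section~\ref{sec:main} states the classification and applies it to the knight and to an infinite family.
\item Section~\ref{sec:roots} sets up the functional equation and computes the effect of two loops.
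\item Section~\ref{sec:orbit} shows that a D-finite model has a finite orbit.
\item Section~\ref{sec:mirror} deduces a mirror symmetry.
\item Section~\ref{sec:hadamard} treats the models having such a symmetry, which ends the proof.
\end{itemize}

\section{The classification, and the knight's walk}\label{sec:main}

Roots of Laurent polynomials are always taken in $\C\setminus\{0\}$. For $y>0$, let $\lambda(y)=\min_{x>0}S(x,y)$. The minimum is reached at a single point $x_*$, which is a double root of $S(x,y)=\lambda(y)$. This is the structural constant of~\cite{BaFl}.

\begin{definition}[Simple branching]\label{def:simple}
A model is \emph{simply branched in $x$} if, for some $y>0$,
\begin{itemize}
\item[(i)] the equation $S(z,y)=\lambda(y)$ has $a+b-2$ distinct roots $z\neq x_*$, and
\item[(ii)] for each of these roots, the equation $S(z,Y)=\lambda(y)$ has $c+d$ distinct roots $Y$.
\end{itemize}
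It is \emph{simply branched} if this also holds with the two coordinates exchanged.
\end{definition}

Conditions (i) and (ii) say that a product of discriminants and resultants does not vanish. This product is analytic in $y$ and in the weights. So one value of $y$ is enough to check them, and they then hold outside a discrete set of values. For given jumps, if one choice of weights is simply branched, then so is a dense open set of choices.

\begin{theo}[Classification of walks with large jumps]\label{theo:main}
Consider a model whose jumps lie in no half-plane bounded by a line through the origin. Assume the following:
\begin{itemize}
\item[\textup{(H1)}] $a,b,c,d\geq2$; neither of $a,b$ is a proper multiple of the other, and the same holds for $c,d$;
\item[\textup{(H2)}] the top row has a jump with $i>0$, and the right column has a jump with $j>0$ and a jump with $j<0$;
\item[\textup{(H3)}] the model is simply branched.
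\end{itemize}
Then $Q(x,y;t)$ is D-finite if and only if the model is Hadamard.
\end{theo}

Condition (H1) holds in particular when $a=b\geq2$ and $c=d\geq2$. The conditions on the set of jumps hold for all subsets of $[-N,N]^2$ except a proportion $O(2^{-N})$.

\begin{example}[The knight]
With $\xi=x+1/x$ and $\eta=y+1/y$, the eight moves of a knight give
\[
S=\xi(\eta^2-2)+\eta(\xi^2-2).
\]
Conditions (H1) and (H2) are clear. Take $\eta=4$, so that $\lambda=36$. The solutions in $\xi$ are $2$ and $-11/2$. For $\xi=-11/2$, the solutions in $\eta$ are $4$ and $25/22$. This proves (H3). The rows $x+x^{-1}$ and $x^2+x^{-2}$ are not proportional. Hence \emph{the knight's walks in the quarter plane are not D-finite}.
\end{example}

\begin{example}[A full frame]
Let $a=b\geq2$ and $c=d\geq2$. Give weight $1$ to all lattice points on the boundary of the rectangle, and arbitrary non-negative weights to those inside.

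The top and bottom rows are equal to $\alpha(x)=x^{-a}+\dots+x^a$. By Rolle's theorem, the $2a$ critical points of $\alpha$ lie on the unit circle, so $1$ is the only multiple root of $\alpha=2a+1$. As $y\to\infty$, the roots in (i) tend to the roots of this equation. Moreover $\lambda(y)\to\infty$ while $\alpha(z)\to2a+1\neq0$, which gives (ii). So all these models are simply branched.

Such a model is therefore D-finite if and only if all its weights off the horizontal axis are $1$, or all its weights off the vertical axis are $1$.
\end{example}

\begin{example}[Some hypotheses are needed]
The small-jump model
\[
S=x^{-1}+y^{-1}+2x+2y+xy+xy^{-1}+x^{-1}y
\]
has a group of order $10$, and is D-finite~\cite{DER} without being Hadamard. The same is then true of $S(x^2,y^2)$, which satisfies (H1) and (H2), but not (H3).
\end{example}

The ``if'' part of Theorem~\ref{theo:main} is known~\cite{BBKM,BBMM}, and we recall why. Let $S=U(x)+V(x)T(y)$. A walk consists of a meander with jump polynomial $U(x)+sV(x)$ and of a meander with jump polynomial $T(y)$, whose length is the exponent of $s$ in the first one. Both kinds of meanders have algebraic generating functions~\cite{BaFl}. Thus $Q$ is a Hadamard product in $s$ of algebraic series, evaluated at $s=1$, and it is D-finite by~\cite{Lip}.

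The rest of the article proves the ``only if'' part. The hypotheses of the theorem are in force, and we rescale $t$ so that $S(1,1)=1$. We write $\beta(y)=S_b(y)$ for the right column.

\section{Functional equation, small roots, and large roots}\label{sec:roots}

Adding one jump to a walk gives
\begin{equation}\label{eq:func}
(1-tS(x,y))\,Q(x,y;t)=1-A(x,y)-B(x,y),
\end{equation}
where
\[
A(x,y)=\sum_{j=1}^{c}A_j(x,t)\,y^{-j},\qquad B(x,y)=\sum_{i=1}^{a}B_i(y,t)\,x^{-i}.
\]
Here $A+B$ counts the walks which leave $\N^2$ at their last jump, and $B$ counts those among them whose final abscissa is negative. The $A_j$ and $B_i$ are linear combinations, with Laurent polynomial coefficients, of coefficients of $Q$ in $x$ or $y$. So they are D-finite if $Q$ is~\cite{Lip}.

If $|t|S(r,r')<1$, then $Q$, the $A_j$, and the $y^cB_i$ are holomorphic for $|x|\leq r$ and $|y|\leq r'$. In this polydisc, $A+B=1$ at the roots of the kernel $1-tS$. Elsewhere this relation may fail, and its defect is our main object.

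\begin{lemma}[The survival probability]\label{lem:survival}
Let $\mathcal U$ be the set of $(x,y)\in(0,\infty)^2$ where both partial derivatives of $S$ are positive. It is connected. With $t=1/S(x,y)$, the function
\[
D(x,y)=1-A(x,y)-B(x,y)
\]
is analytic and positive on $\mathcal U$.
\end{lemma}

\begin{proof}
In logarithmic coordinates, the gradient of $\log S$ is a diffeomorphism onto the interior of the convex hull of the jumps. It maps $\mathcal U$ onto a convex set.

At a point of $\mathcal U$ we have $tS(r,r')<1$ for suitable $r>x$ and $r'<y$, so the $A_j$ are holomorphic there. The same holds for the $B_i$.

Finally, $D$ is the probability that the random walk with jump probabilities $tw_{i,j}x^iy^j$ never leaves $\N^2$. (Such tilted walks are a standard tool, see e.g.~\cite{IRL}.) Both coordinates of its drift are positive, and by (H2) it can move arbitrarily deep into the quadrant. So $D>0$ by the law of large numbers.
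\end{proof}

We now fix a large $y_0>0$, and then a small $t_0>0$, both outside discrete exceptional sets. Our functions are germs in $(y,t)$ at $(y_0,t_0)$. We call \emph{roots} the solutions $z$ of $S(z,y)=1/t$. There are $a$ small roots and $b$ large roots:
\begin{equation}\label{eq:puiseux}
u_k\sim e^{2\pi \mathrm{i}k/a}\,(tS_{-a}(y))^{1/a},\qquad v_k\sim e^{-2\pi \mathrm{i}k/b}\,(t\beta(y))^{-1/b}\qquad(t\to0).
\end{equation}
They are indexed modulo $a$ and modulo $b$ respectively, and $u_0$, $v_0$ are positive. The \emph{ordinates} of a root $z$ are the solutions $Y$ of $S(z,Y)=1/t$; one of them is $y$.

The $A_j$ are holomorphic on the domain
\[
\mathcal D=\{(x,t):\ |t|\max(1,|x|)^b<1\}.
\]
By (H2), $\beta(y_0)$ is large, so $\mathcal D$ contains $(z,t_0)$ for every root $z$. We can therefore define
\[
F_z=1-A(z,y).
\]

Keeping $y=y_0$, we consider two loops in the $t$-plane. The loop $\tau$ turns once around $0$. The loop $\sigma$ goes to $t_*=1/\lambda(y_0)$, turns around this point, and comes back the same way. Its way in stays close to the real segment, avoids the finitely many singular points, and has $|t|$ increasing. We use the same letters for analytic continuation along these loops.

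\begin{lemma}[Rotation law and exchange law]\label{lem:loops}
We have $\tau u_k=u_{k+1}$ and $\tau v_k=v_{k+1}$. The loop $\sigma$ exchanges $u_0$ and $v_0$, and it fixes the other roots and their ordinates. For every root $z$,
\[
\tau F_z=F_{\tau z},\qquad \sigma F_z=F_{\sigma z}.
\]
\end{lemma}

\begin{proof}
The action on roots and ordinates follows from~\eqref{eq:puiseux} and (H3). The formula for $F_z$ is clear whenever $(z,t)$ stays in $\mathcal D$, which is the case along $\tau$.

Since the jumps lie in no half-plane, $t_*\to0$ as $y_0\to\infty$. Along $\sigma$, the small roots are bounded by $x_*$ until $t$ reaches $t_*$, and $t_*x_*^b\leq1/\beta(y_0)$. Likewise $tv_0^b\leq1/\beta(y_0)$ for real $t$. So the small roots and $v_0$ stay in $\mathcal D$.

It remains to show that $F_v$ is holomorphic at $t_*$ when $v$ is another large root. We may suppose that $|t||v|^b$ reaches $1/2$ on the way, for the first time at $t_1$. At that moment $|t|S(|v|,1)\leq1/2$. By Rouch\'e's theorem, $v$ has exactly $c$ ordinates in the unit disc, and
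\begin{equation}\label{eq:interpA}
A(v,Y)=1-B(v,Y)\quad\text{at these $c$ ordinates.}
\end{equation}
This determines the $A_j(v,t)$ by interpolation. We show that the formula remains usable up to $t_*$.

Two monomials of $S(\cdot,y_0)$ are within a factor $2(a+b)$ of each other only when $\log|x|$ lies in an interval of bounded length. So there is $\vartheta>0$, depending only on $a+b$, and a radius $r\in[\vartheta|v(t_1)|,|v(t_1)|)$ at which one monomial is at least twice the sum of the others. On the circle $|x|=r$,
\[
|S(x,y_0)|\geq\frac{\beta(y_0)r^b}{2}\geq\frac{\beta(y_0)\vartheta^b}{4|t_1|}>\frac1{|t_1|}.
\]
Thus $v$ never crosses this circle after $t_1$. From then on $|tv^b|\geq\vartheta^b/2$, and $|v|$ is large because $t_*$ is small.

Choose $C>1$, independent of $y_0$, such that $|\beta(Y)|>3\vartheta^{-b}$ for $|Y|=C$. On this circle,
\[
v^{-b}\bigl(S(v,Y)-1/t\bigr)=\beta(Y)-1/(tv^b)+O(1/v)\neq0.
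\]
So the $c$ ordinates in~\eqref{eq:interpA} stay in $|Y|<C$. The $Y^cB_i(Y,t)$ are holomorphic there, since $t_*S(1,C)<1$. By (H3), at $t_*$ the root $v$ is simple, and its ordinates are distinct and non-zero. Hence~\eqref{eq:interpA} shows that $F_v$ is holomorphic at $t_*$.
\end{proof}

Write $B(X)$ for $B(X,y)$, where $X$ is an indeterminate. It is the unique combination of $X^{-1},\dots,X^{-a}$ such that $B(u_k)=F_{u_k}$ for all $k$. At the large roots, put
\[
D_k=F_{v_k}-B(v_k).
\]
The point $(v_0,y_0)$ lies in $\mathcal U$, because $v_0>x_*$ and $S(v_0,1)<S(v_0,y_0)$. So $D_0$ is the germ $D$ of Lemma~\ref{lem:survival}, with $x=v_0$. For a finite set $Z'$, let
\[
p_{Z'}(X)=X^{-1}\prod_{z\in Z'}(1-z/X),\qquad\text{and put}\qquad Z=\{u_1,\dots,u_{a-1}\}.
\]
By Lemma~\ref{lem:loops}, $\tau$ fixes $B$, while $\sigma B$ interpolates the values $F_z$ on $Z\cup\{v_0\}$. Therefore
\begin{equation}\label{eq:Delta}
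\Delta(X):=\sigma B(X)-B(X)=D\,\frac{p_Z(X)}{p_Z(v_0)},\qquad \sigma\Delta=-\Delta,
\end{equation}
and
\begin{equation}\label{eq:laws}
\tau D_k=D_{k+1},\qquad \sigma D=-\Delta(u_0),\qquad \sigma D_k=D_k-\Delta(v_k)\quad(k\not\equiv0\bmod b).
\end{equation}

\section{D-finite models have a finite orbit}\label{sec:orbit}

From now on, $Q$ is assumed to be D-finite. The $F_z$ are then D-finite in $(y,t)$. Let $\E$ be a Picard--Vessiot extension of $\C(y,t)$, made of germs at $(y_0,t_0)$, which contains the roots, their ordinates, and the $F_z$. Let $\G$ be its differential Galois group. We use the following facts~\cite[Chapter~1 and Appendix~D]{vdPS}:
\begin{itemize}
\item Continuation along a loop avoiding the singular curve is an element of $\G$.
\item Every intermediate differential field is the fixed field of its pointwise stabilizer.
\item The elements of $\E$ which are algebraic over $\C(y,t)$ form a finite Galois extension, and $\G$ maps onto its Galois group.
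\item The conjugates of a D-finite element under $\G$ span a finite-dimensional space over $\C$.
\end{itemize}
The last fact has a consequence which we use three times.

\begin{lemma}[Multipliers are constant]\label{lem:constant}
Let $f\neq0$ be a D-finite element of $\E$, and let $\chi\in\E$. If $\chi^nf$ is a $\C$-linear combination of conjugates of $f$ for every $n\geq0$, then $\chi$ is constant.
\end{lemma}

\begin{proof}
The powers of $\chi$ are linearly dependent over $\C$.
\end{proof}

The group $\G$ permutes the roots transitively, since $\tau$ and $\sigma$ already do. For a root $z$, let $\F_z$ be the differential field generated over $\C(y,t,z)$ by the conjugates $gD$ with $gv_0=z$. Then $g\F_z=\F_{gz}$ for all $g\in\G$. Let $R$ be the field generated over $\C(y,t)$ by all the roots. The next two lemmas show that $\F_z$ does not depend on $z$.

\begin{lemma}[One root sees all the branches]\label{lem:sees}
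For every root $z$ and every $g\in\G$, we have $(g\Delta)(z)\in\F_z$ and $gD\in\F_zR$.
\end{lemma}

\begin{proof}
By conjugation, we may take $g=1$. By~\eqref{eq:Delta} and~\eqref{eq:laws}, the value $\Delta(z)$ is $0$ on $Z$. It is $D$ at $v_0$, it is $-\sigma D$ at $u_0$, and it is $\tau^kD-\sigma\tau^kD$ at any other large root $v_k$. This proves the first claim, and also the second one when $z\notin Z$.

Now let $z=u_k\in Z$. Conjugating the case $z=u_0$ by $\tau^k$ gives $D_k\in\F_zR$. If $v_k=v_0$, we are done. Otherwise, consider $\sigma_k=\tau^k\sigma\tau^{-k}$, which exchanges $u_k$ and $v_k$. Conjugating the case $z=v_k$ by $\sigma_k$ gives $\sigma_kD\in\F_zR$. By~\eqref{eq:laws},
\[
D=\sigma_kD+(\tau^k\Delta)(v_0),
\]
and the last term belongs to $R\,D_k$.
\end{proof}

\begin{lemma}[One root sees all the roots]\label{lem:roots}
For every root $z$, we have $R\subset\F_z$.
\end{lemma}

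\begin{proof}
Let $\Gamma$ be the permutation group induced by $\G$ on the roots. Let $N_z\subset\Gamma$ be the image of the pointwise stabilizer of $\F_z$. It fixes $z$, and $gN_zg^{-1}=N_{gz}$. We must show that $N_{v_0}$ is trivial.

\smallskip\emph{A round trip.} We first prove:
\begin{equation}\label{eq:trip}
\text{if } g\in N_{v_0},\ g'\in N_{u_0},\text{ and } gZ=g'Z,\text{ then } gZ=Z.
\end{equation}
Put $Z'=gZ$, and lift $g$ and $g'$ to automorphisms fixing $\F_{v_0}$ and $\F_{u_0}$ respectively. Let $\Delta'$ be any conjugate of $\Delta$ whose zeros are $Z$. By Lemma~\ref{lem:sees}, $g\Delta'$ has the same value as $\Delta'$ at $v_0$, and its zeros are $Z'$. In turn, $g'^{-1}g\Delta'$ has the same value as $g\Delta'$ at $u_0$, and its zeros are $Z$. Hence
\[
g'^{-1}g\Delta'=\chi\Delta',\qquad\text{where}\qquad \chi=\frac{p_Z(v_0)\,p_{Z'}(u_0)}{p_{Z'}(v_0)\,p_Z(u_0)}.
\]
This can be iterated, so $\chi$ is constant by Lemma~\ref{lem:constant}. If $Z'$ contained a large root, then~\eqref{eq:puiseux} would give $\chi\to\infty$ as $t\to0$. Since $u_0\notin Z'$, this proves~\eqref{eq:trip}.

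\smallskip\emph{Blocks.} Say that two roots are in the same \emph{block} if they are equal or their transposition belongs to $\Gamma$. This is an equivalence relation. The group $\Gamma$ permutes the blocks, and it contains the product of their symmetric groups.

Thanks to $\sigma$, the roots $u_0$ and $v_0$ lie in the same block $\mathcal B$. So $\tau$ permutes the blocks cyclically. If there are $q$ blocks, each one has $a/q$ small roots and $b/q$ large roots. By (H1), either these two numbers are both $1$, or they are both at least $2$.

\smallskip\emph{Elements fixing $u_0$.} Let $g\in N_{v_0}$ fix $u_0$. It commutes with the transposition $(u_0\,v_0)$, so it also belongs to $N_{u_0}$. By~\eqref{eq:trip}, it stabilizes $Z$.

The same applies to the conjugates of $g$ by the permutations which preserve every block and fix $u_0$ and $v_0$. So $g$ stabilizes all the images of $Z$ under these permutations. Now $Z$ is a non-empty proper part of each block other than $\mathcal B$, and also of $\mathcal B\setminus\{u_0,v_0\}$ if this set is not empty. Hence these images separate the roots other than $u_0,v_0$, and $g=1$.

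\smallskip\emph{The remaining cases.} Suppose that $N_{v_0}$ is not trivial. By the previous step and conjugation, it acts freely on $\mathcal B\setminus\{v_0\}$, so $|\mathcal B|\geq4$. The commutator of an element of $N_{v_0}$ with a transposition in another block lies in $N_{v_0}$ and fixes $u_0$, so it is trivial. Thus $N_{v_0}$ fixes the other blocks pointwise.

So $N_{v_0}$ is a normal subgroup of $\Sym(\mathcal B\setminus\{v_0\})$ acting freely. It is the cyclic group on three points or the Klein group on four points. In particular it is transitive, and $(a/q,b/q)$ is one of $(2,2)$, $(2,3)$, $(3,2)$. Let $v'\neq v_0$ be a large root in $\mathcal B$.

If $a/q=2$, then $Z\cap\mathcal B$ is a single root $u'$. Choose $g\in N_{v_0}$ and $g'\in N_{u_0}$ sending $u'$ to $v'$. This contradicts~\eqref{eq:trip}.

If $a/q=3$, the small roots of $\mathcal B$ are $u_0$, $u'=u_b$, and $u''=u_{2b}$. Since $\tau^b$ fixes $D$ and $v_0$, Lemma~\ref{lem:sees} gives
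\[
\frac{\Delta(v')}{(\tau^b\Delta)(v')}=\frac{(v'-u')(v_0-u_0)}{(v'-u_0)(v_0-u')}\in\F_{v'}.
\]
This quotient is therefore fixed by $(u_0\,u')(u''\,v_0)\in N_{v'}$. But it tends to $1$ as $t\to0$, whereas its image has the same limit as $(u''-u')/(u''-u_0)$, which is not $1$.
\end{proof}

We can now use a classical argument on algebraic correspondences; compare~\cite{BoHa,Kri}.

\begin{theo}[D-finiteness forces a finite orbit]\label{theo:orbit}
Identify $t$ with $1/S(x,y)$. There is a finite extension $L$ of $\C(x,y)$ which is Galois over both $\C(x,t)$ and $\C(y,t)$, and the two Galois groups generate a finite group $G$. In particular, the orbit is finite.
\end{theo}

\begin{proof}
By Lemmas~\ref{lem:sees} and~\ref{lem:roots}, the field $\F=\F_{v_0}$ is stable under $\G$. So its subfield $L$ of algebraic elements is a finite Galois extension of $\C(y,t)$, and it contains $R$.

With $x=v_0$, the field $\F$ is the Picard--Vessiot extension of $\C(x,y)$ attached to the differential module generated by $D$. By Lemma~\ref{lem:survival}, this module is the same at all points of $\mathcal U$, and its definition is symmetric in the two coordinates. So far we have used from (H2) only the jump with $j>0$ in the right column. Using the jump with $i>0$ in the top row instead, we find that $L$ is also Galois over $\C(x,t)$.

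View $L$ and $\C(x,y)$ as function fields of one variable over $\C(t)$. It suffices to show that $L$ has geometric genus at least $2$. Indeed, $L$ then has finitely many automorphisms over $\C(t)$, by Hurwitz's theorem.

Take a general small $t>0$. The positive points of the curve $tS=1$ form a smooth oval. Let $(x_1,y_1)$ be a general point inside it. Over the circle $|x|=x_1$, exactly $c$ sheets of the curve lie in $|y|<y_1$. Lift this circle, starting from the lower point of the oval, until the lift closes. We obtain a closed path which meets the oval exactly once, transversally. So $\C(x,y)$ has genus at least $1$.

Moreover, the local monodromy $\sigma$ at $t=1/\lambda(y)$ fixes $v_1$ and acts non-trivially on $R$. So $L$ is ramified over $\C(y,t,v_1)$, and hence over the conjugate field $\C(x,y)$. The Riemann--Hurwitz formula now gives genus at least $2$.

Finally, the finite set $G\cdot(x,y)$ is closed under the moves which define the orbit.
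\end{proof}

\section{A hidden mirror symmetry}\label{sec:mirror}

By (H2), the column $\beta$ tends to infinity at $0$ and at $\infty$, and it has a single minimum $y_*$ on $(0,\infty)$. Let $y\mapsto\bar y$ be the analytic involution of $(0,\infty)$ which exchanges the two sides of $y_*$ and satisfies $\beta(\bar y)=\beta(y)$. For the knight, $\bar y=1/y$.

\begin{prop}[The symmetry of the right column spreads to the whole model]\label{prop:mirror}
Either the model is Hadamard, or $S(x,\bar y)=S(x,y)$ identically.
\end{prop}

\begin{proof}
Expand the elements of $L$ as Puiseux series in $t$, with coefficients algebraic in $y$. This defines a discrete valuation on $L$. Let $G'$ be its stabilizer in the finite group $G$.

The subgroup of $G'$ acting trivially on the residue field embeds $G'$-equivariantly into the roots of unity of that field~\cite[Chapter~IV]{Serre}. These roots of unity lie in $\C$, so this subgroup is central in $G'$. It contains $\tau$.

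Put $x=v_0$. The equation $x^{-b}S(x,Y)=1/(tx^b)$ reduces at $t=0$ to $\beta(Y)=\beta(y)$, which has the simple root $\bar y$. So $x$ has a unique ordinate $y'\in L$ whose residue is $\bar y$. The residue field of $\C(x,t)$ is $\C(\beta(y))$, and $y$ and $\bar y$ are conjugate over it. Hence some $g\in G'\cap\Gal(L/\C(x,t))$ maps $y$ to $y'$, and
\[
\tau y'=\tau gy=g\tau y=y'.
\]
Thus $y'$ is an ordinate of every large root.

In particular it is an ordinate of $v_1\neq v_0$, so it is fixed by $\sigma$. Applying $\sigma$ and then the powers of $\tau$, we see that it is an ordinate of every small root too. The Laurent polynomials $S(X,y')-1/t$ and $S(X,y)-1/t$ are therefore proportional.

If the columns $S_i$ with $i\neq0$ are proportional, the model is Hadamard. Otherwise, a non-constant quotient of two of them takes the same value at $y$ and at $y'$. Then $y'$ does not depend on $t$, so $y'=\bar y$. The relation $S(v_0,\bar y)=S(v_0,y)$ holds for all $t$, which gives the identity.
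\end{proof}

\section{Models with a mirror symmetry}\label{sec:hadamard}

We may now assume that $S(x,\bar y)=S(x,y)$. The symmetry provides a second copy of the loop $\sigma$, which we compare with the first.

At the base point, each large root $v_k$ has exactly $c$ ordinates in the unit disc, and $\bar y$ is one of them. Let $Z_k$ be the set of the $c-1$ others, and put
\[
\rho_k=\frac{p_{Z_k}(\bar y)}{p_{Z_k}(y)},\qquad \kappa_k=\frac{p_Z(v_k)}{p_Z(v_0)}.
\]
We have $\tau\rho_k=\rho_{k+1}$. As $t\to0$, all the $\rho_k$ have the same finite non-zero limit, and each $\kappa_k$ tends to a root of unity.

\begin{lemma}[All large roots reflect in the same way]\label{lem:rho}
We have $\rho_k=\rho_0$ for all $k$.
\end{lemma}

\begin{proof}
\emph{The mirror.} Keep $t=t_0$. Join $y_0$ to $y_*$ by a path close to the real segment, and extend it to $\bar y_0$ by its image under the involution. For a germ $f$, let $\mu f$ be the germ obtained by continuing $f$ along this path and then substituting $\bar y$ for $y$. Thus $\mu$ exchanges $y$ and $\bar y$. It fixes every germ which is holomorphic and invariant under the involution near $y_*$.

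This is the case for the roots. It is also the case for their ordinates other than $y$ and $\bar y$. Indeed, $y_*$ minimizes $S(x,\cdot)$ for each $x>0$. So by (H3), for all but finitely many complex $x$, the equation $S(x,Y)=S(x,y_*)$ has $c+d-2$ simple roots besides $y_*$.

By~\eqref{eq:interpA} and Newton's interpolation formula,
\[
D_k=(y-\bar y)\,p_{Z_k}(y)\,\Phi_k,
\]
where $\Phi_k$ is the divided difference of $Y\mapsto Y^c(1-B(v_k,Y))$ at the $c+1$ points $Z_k\cup\{y,\bar y\}$. Along our path, $1/(tv_k^b)$ stays close to $\beta(y)$. As in Lemma~\ref{lem:loops}, these points therefore stay in a fixed disc, where $Y^cB$ is holomorphic because $t_0$ is small. The divided difference is symmetric in $y$ and $\bar y$, so $\mu\Phi_k=\Phi_k$. This gives
\begin{equation}\label{eq:mu}
\mu D_k=-\rho_kD_k,\qquad \mu\rho_k=1/\rho_k.
\end{equation}

\emph{A commutator.} The operation $\sigma'=\mu^{-1}\sigma\mu$ is continuation along a loop: go to $\bar y_0$, follow $\sigma$ there, and come back. (The path may be moved slightly off $y_*$.) So $\sigma'\in\G$. It acts like $\sigma$ on the roots and on their ordinates. Hence $\ell=\sigma^{-1}\sigma'$ fixes all of them. From~\eqref{eq:Delta}, \eqref{eq:laws}, and~\eqref{eq:mu}, we get
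\[
\sigma'D=\frac{\rho_0}{\sigma\rho_0}\,\sigma D,\qquad \sigma'D_k=D_k-\frac{\rho_0}{\rho_k}\,\kappa_kD\quad(k\not\equiv0).
\]
The first formula reads $\ell D=(\sigma^{-1}\rho_0/\rho_0)D$. By Lemma~\ref{lem:constant}, this multiplier is constant.

Along $\sigma$, the set $Z_0\cup\{\bar y\}$ consists of the ordinates of $v_0$ in $|Y|<y_*$, and $\bar y$ is a simple ordinate. So $\rho_0$ has a finite non-zero limit at $t_*$, and the constant is $1$. Since $\sigma$ changes the sign of $\kappa_kD=\Delta(v_k)$ for $k\not\equiv0$, we obtain
\[
\ell D_k=D_k+e_kD,\qquad\text{where}\qquad e_k=\kappa_k\Bigl(\frac{\rho_0}{\rho_k}-1\Bigr).
\]

\emph{A multiplier.} The conjugate $\ell_k=\tau^k\ell\tau^{-k}$ satisfies $\ell_kD=D+\tau^k(e_{-k})D_k$. Hence
\[
(\ell-1)(\ell_k-1)D=\chi D,\qquad \chi=\kappa_k\,\tau^k(\kappa_{-k})\Bigl(\frac{\rho_0}{\rho_k}-1\Bigr)\Bigl(\frac{\rho_k}{\rho_0}-1\Bigr).
\]
Both $\ell$ and $\ell_k$ fix $\chi$, so this can be iterated, and $\chi$ is constant by Lemma~\ref{lem:constant}. It tends to $0$ with $t$. Therefore $\chi=0$ and $\rho_k=\rho_0$.
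\end{proof}

What remains is pure algebra.

\begin{prop}[Equal reflections force the Hadamard form]\label{prop:hadamard}
The model is Hadamard.
\end{prop}

\begin{proof}
\emph{A decomposition.} By L\"uroth's theorem, the rational functions $f$ with $f(\bar y)=f(y)$ form a field $\C(J(y))$, which contains all the columns. Since $\bar y\to0$ as $y\to\infty$, we have $J(0)=J(\infty)$. We normalize this value to be $\infty$. Every pole of $J$ is then a pole of $\beta$. So $J$ is a Laurent polynomial, say with a pole of order $e$ at $0$, and
\[
S(x,y)=P(x,J(y)),
\]
where $P$ is a polynomial in its second variable. We write $P'$ for its derivative in this variable.

The ordinates of $v_k$ split into fibres of $J$. One is the fibre of $y$, and the others lie above the remaining roots $j_{k,1},j_{k,2},\dots$ of $P(v_k,\cdot)=1/t$. On the image of the unit circle under $J$, we have $|tP(v_k,\cdot)|<1$. By the maximum principle, the $j_{k,l}$ lie in the unbounded component of the complement of this image. So each of these fibres has exactly $e$ points in $Z_k$.

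\smallskip\emph{The fibres can be permuted freely.} Put $x=v_0$, and consider the Galois group of the ordinates of $x$ over $\C(x,t)$. By (H3), a loop around $t=1/S(x,y_*)$ exchanges $y$ and $\bar y$. It fixes every other ordinate $Y$, together with all solutions of $S(\cdot,Y)=1/t$.

As in Lemma~\ref{lem:roots}, the transpositions define blocks, and the group contains their symmetric groups. The block of $y$ is the smallest block of imprimitivity containing $y$ and $\bar y$. By Galois theory, it is the set of conjugates of $y$ over the field
\[
\{f\in\C(x,y):\ f(x,\bar y)=f(x,y)\}=\C(x,J(y)).
\]
So the blocks are the fibres of $J$.

Conjugating our loop, we obtain every transposition inside a fibre not containing $y$, through an automorphism which fixes $R(\bar y)$. Conjugation by $\tau^k$ gives the same statement for $v_k$.

\smallskip\emph{Averaging.} The fibre of $y$ contributes the same factor to each $\rho_k$. Remove this factor from the identity $\rho_k=\rho_0$, and average over the conjugates over $R(\bar y)$. By the previous step, all choices of $e$ points in each remaining fibre occur equally often. We find that
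\begin{equation}\label{eq:average}
\prod_l h(j_{k,l})\quad\text{does not depend on }k,
\end{equation}
where $h(j)$ is the $e$-th elementary symmetric function of the numbers $(y-Y)/(\bar y-Y)$ with $J(Y)=j$.

The coefficients of $\prod_{J(Y)=j}(X-Y)$ are affine in $j$. It follows that
\[
h(j)=\frac{h_1j+h_0}{J(y)-j},
\]
where $h_0$ and $h_1$ depend only on $y$. Let $j_0$ be the constant term of $J$. As $y\to+\infty$, the function $y^{-e}h(j)$ tends to the $e$-th elementary symmetric function of the numbers $-1/Y$, which is a non-zero multiple of $j_0-j$. Hence $h_1\neq0$, and the zero $w=-h_0/h_1$ of $h$ tends to $j_0$.

Write $J$ for $J(y)$. Up to a factor depending only on $y$, the product in~\eqref{eq:average} is the value at $X=v_k$ of
\[
\frac{P(X,w)-P(X,J)}{P'(X,J)}.
\]
So this function takes the same value $\gamma$ at all large roots. As $\sigma$ fixes $v_1$, it fixes $\gamma$. Applying $\sigma$ and the powers of $\tau$, we see that the function takes the value $\gamma$ at all $a+b$ roots. All our Laurent polynomials in $X$ have their exponents in $[-a,b]$, so for some $\gamma'$ independent of $X$,
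\begin{equation}\label{eq:last}
P(X,w)-P(X,J)=\gamma\,P'(X,J)+\gamma'\bigl(P(X,J)-1/t\bigr).
\end{equation}

\emph{Two cases.} Suppose first that $1$, $P(X,J)$, and $P'(X,J)$ are linearly dependent for all $y$. The first two are independent. So the non-zero coefficients $[X^i]P$ with $i\neq0$ all have the same logarithmic derivative in $J$. They are thus proportional, and $S=U(y)+V(y)T(x)$.

Suppose now that these three Laurent polynomials are independent for general $y$. The left side of~\eqref{eq:last} does not depend on $t$, so neither do $\gamma$, $\gamma'$, and $\gamma'/t$. Hence $\gamma'=0$. Every polynomial $f$ in the span of the coefficients $[X^i]P$ then satisfies
\[
f(w)-f(J)=\gamma f'(J).
\]
Let $y\to+\infty$, so that $J\to\infty$ while $w$ stays bounded. If $f$ is not constant, we get $\gamma/J\to-1/\deg f$. So all non-constant polynomials in this span have the same degree. The span therefore has dimension one modulo constants, and $S=U(x)+V(x)T(y)$.
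\end{proof}

Theorem~\ref{theo:orbit} and Propositions~\ref{prop:mirror} and~\ref{prop:hadamard} together prove Theorem~\ref{theo:main}.

\section{Conclusion}

For walks below one line, the size of the jumps has no influence on the nature of the generating function. Between two lines it matters a great deal. In the class studied here, nothing like the models of Kreweras or Gessel survives, and the only D-finite models are those assembled from two one-dimensional walks.

Three tools were involved. Firstly, the \emph{kernel method} gives the boundary series by interpolation at the small roots, and the defects of this interpolation at the large roots obey simple rotation and exchange laws. Secondly, \emph{differential Galois theory} turns these laws into a single curve which is Galois over both coordinate lines, so that the orbit is finite. Thirdly, a \emph{commutator of two loops} produces a multiplier which must be constant, and this happens only for Hadamard models.

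We do not classify all models. Our proof needs (H1)--(H3), and it concerns the three-variable series. In particular, it does not decide whether the single sequence counting the knight's excursions is P-recursive. It would also be natural to know whether Theorem~\ref{theo:orbit} holds for every set of jumps which lies in no half-plane.

\end{document}
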